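# Infinite differentiability of the value function in incomplete diffusion markets with a stochastic clock and a random endowment

Claude

*Autonomous unpublished manuscript*

We prove that the value function of the investment–consumption problem in an incomplete diffusion market with smooth bounded coefficients is infinitely differentiable, jointly in time, wealth, the factors and the parameters of the model. The utility need not be homothetic, the factors may be degenerate and of any dimension, and a stochastic clock and an unbounded unspanned endowment are allowed. The optimal policies therefore have asymptotic expansions to every order. Two examples mark the limits of the result: real-analytic data can produce a nonanalytic value function, and a binding borrowing limit can destroy the second derivative.

## 1. Introduction

The two standard approaches to expected utility answer different questions. Convex duality shows that an optimal strategy exists. Dynamic programming says what the strategy is, provided that the value function is smooth. The first approach has been carried very far. Building on Kramkov and Schachermayer (1999), Žitković (2005) proved existence in semimartingale markets with an arbitrary stochastic clock and an unbounded random endowment. The optimal plan is expressed there through a finitely additive measure, and it becomes an explicit feedback rule only in a logarithmic example.

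The second approach meets an obstacle at its first step. In an incomplete diffusion market the Hamilton–Jacobi–Bellman (HJB) equation is fully nonlinear and degenerate, and general theory provides only a viscosity solution. The regularity of the value function for a general utility is among the open problems surveyed by Zariphopoulou (2009); see also Nadtochiy and Zariphopoulou (2013) and Fouque and Hu (2017).

Smooth solutions are known when the equation simplifies. In complete markets it can be linearized [Karatzas, Lehoczky and Shreve (1987)]. For homothetic utilities the wealth variable can be eliminated [Duffie, Fleming, Soner and Zariphopoulou (1997), Zariphopoulou (2001), Pham (2002)]. For general utilities in general incomplete markets, the results we know of stop at order two. Kramkov and Sîrbu (2006) obtained two derivatives in wealth, and Mostovyi and Sîrbu (2019) a second-order expansion in the market price of risk. Closest to our setting, Fromm and Imkeller (2020) constructed a Lipschitz decoupling field for the forward–backward system of Horst, Hu, Imkeller, Réveillac and Zhang (2014). They treat terminal wealth, a bounded liability and a utility on $\mathbb R$ with $\log(-U'')$ concave. Mostovyi, Sîrbu and Zariphopoulou (2020) asked in which models the value function inherits the full regularity of the utility. They proved analyticity for a class of utilities in markets where one deflator stochastically dominates all others, and showed that even two derivatives can fail in other markets.

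This paper shows that diffusion markets with smooth bounded coefficients lose no derivatives at all.

First, the value function is $C^\infty$ in all its variables, and every derivative of the optimal wealth function is bounded by a multiple of the risk tolerance. One hypothesis covers utilities on the half-line and on the line, consumption under a stochastic clock, and unbounded endowments.

Second, no ellipticity is required, so parameters can be treated as factors that do not move. The value and the optimal policies are then smooth in the parameters. In particular, the slow-factor expansions of Fouque, Sircar and Zariphopoulou (2017) hold to every order in our setting.

Finally, we show that $C^\infty$ cannot be improved to real analyticity, and that our hypothesis on the endowment cannot be dropped. We do not treat unbounded market prices of risk or singular clocks such as local times.

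We study wealth as a function of the factors and of the logarithm of the marginal utility. Differentiating the optimal trajectory with respect to its starting point gives linear equations, whose main coefficient is the volatility of the logarithm of the risk tolerance. Standard estimates place this coefficient in bmo, which yields only moments of low order. The new point is that it is *sliceable*: its expected energy over short time intervals is uniformly small. We prove this by comparing the optimal trajectory with one whose start is briefly delayed. Sliceability gives moments of all orders, and the derivatives follow by induction.

Several tools are borrowed. The quasilinear equation for wealth goes back to He and Pearson (1991). The comparison uses the monotonicity method of Peng and Wu (1999), and the energy estimate is that of Kobylanski (2000). The equation for the risk tolerance is a characteristic equation in the sense of Ma, Wu, Zhang and Zhang (2015), and its two-sided bounds are a dynamic form of those of Kramkov and Sîrbu (2006). For sliceability in linear equations, see Delbaen and Tang (2010).

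Section 2 describes the market and the optimization problem, and Section 3 introduces the dual equation. The main result is stated in Section 4. Section 5 contains the two examples, and the Appendix contains the proof.

## 2. The financial market and the optimization problem

**2.1. The factors and the stocks.** Fix $T>0$ and a Brownian motion $\beta=(B,W)$ in $\mathbb R^d\times\mathbb R^{d'}$, with its augmented filtration. The factor process $Y$ takes values in $\mathbb R^m$ and solves

$$dY_s=b(s,Y_s)\,ds+a(s,Y_s)\,d\beta_s,\qquad a=(a_B,a_W).\tag{2.1}$$

There is a numeraire equal to $1$, and there are $d$ stocks with returns $\sigma_s(dB_s+\lambda(s,Y_s)\,ds)$, where $\sigma_s$ is invertible. We describe a portfolio by its exposure $\pi$ to $B$, so that its gains process is $\int\pi\cdot(dB+\lambda\,ds)$. The risk in $W$ is not traded.

**Assumption 2.1.** The functions $b,a,\lambda$ are smooth on $[0,T]\times\mathbb R^m$. They are bounded, and so is each of their $y$-derivatives.

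The matrix $aa^\top$ may be singular. An Ornstein–Uhlenbeck factor with drift $-AY$ is included by passing to $e^{As}Y_s$.

We write $\mathcal M$ for the set of martingale measures with densities $\mathcal E(-\int\lambda\cdot dB-\int\nu\cdot dW)_T$, where $\nu$ is bounded and progressively measurable.

**2.2. The clock, the endowment and the utility.** The stochastic clock is

$$\kappa_t=\int_0^t k(s,Y_s)\,ds+\mathbf 1_{\{t=T\}},\qquad k\ge0 .$$

The rate $k$ may vanish, which models periods when consumption is prohibited. The agent receives income at the rate $f(s,Y_s)$ and a lump sum $g(Y_T)$.

Preferences are given by Borel functions $U(t,y,c)$ and $U_T(y,c)$. In the variable $c$, each is strictly concave and $C^1$ on an interval $(c_0,\infty)$, with $c_0\ge-\infty$, and equals $-\infty$ elsewhere. Its derivative decreases from $\infty$ to $0$. Let $I(t,y,z)$ and $I_T(y,z)$ be the inverse marginal utilities, and let $V$ and $V_T$ be the conjugates, so that $V(t,y,z)=\sup_c[U(t,y,c)-zc]$. We assume that $k,f,g,V,V_T$ are smooth.

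**2.3. The optimization problem.** Start at time $t$ with $Y_t=y$ and wealth $x$, and use the filtration of the increments of $\beta$ after $t$. A progressively measurable pair $(\pi,c)$ with $\int|\pi|^2ds<\infty$ is *admissible* if, under every $\mathbb Q\in\mathcal M$, the gains process is a supermartingale and $\int k|c|\,ds$ is integrable. The wealth satisfies

$$dX_s=\pi_s\cdot(dB_s+\lambda\,ds)+(f-kc_s)\,ds,\qquad X_t=x .\tag{2.2}$$

The value function is

$$u(t,x,y)=\sup_{(\pi,c)}\mathbb E\Big[\int_t^T k(s,Y_s)U(s,Y_s,c_s)\,ds+U_T\big(Y_T,X_T+g(Y_T)\big)\Big].$$

Here $0\cdot(-\infty)=0$, and the expectation is $-\infty$ if the negative part is not integrable. The HJB equation is

$$u_t+b\cdot\nabla_yu+\tfrac12\operatorname{tr}(aa^\top\nabla_y^2u)+fu_x+kV(t,y,u_x)-\frac{|\lambda u_x+a_B^\top\nabla_yu_x|^2}{2u_{xx}}=0 .\tag{2.3}$$

Even when $aa^\top>0$, it degenerates wherever the optimal portfolio vanishes.

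**2.4. The regularity assumption.** We write the marginal utility as $e^{-p}$ and set

$$\chi(p,y)=I_T(y,e^{-p})-g(y),\qquad G(t,p,y)=k(t,y)I(t,y,e^{-p})-f(t,y),$$

$$\Phi(t,p,y)=\chi(p,y)+\int_t^TG(s,p,y)\,ds,\qquad w=\chi_p .$$

Thus $\chi$ is the desired terminal wealth, $G$ is the net spending rate, and $w$ is the terminal risk tolerance. The function $\Phi$ is the wealth that would be needed if $p$ and $y$ never changed. Note that $G_p\ge0$. Throughout, $\partial^\alpha$ denotes a derivative in $(p,y)$.

**Assumption 2.2.**

1. We have $w>0$, and for every $\alpha\ne0$ there is a constant $C_\alpha$ with $|\partial^\alpha\chi|+|\partial^\alpha G|\le C_\alpha w$.
2. The functions $f$, $g$, $k(t,y)U(t,y,I(t,y,1))$ and $U_T(y,I_T(y,1))$, and each of their $y$-derivatives, grow at most exponentially in $y$, uniformly in $t$.

Part 1 implies that all derivatives of $\log w$ of positive order are bounded, and that

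$$w\le\Phi_p,\qquad|\partial^\alpha\Phi|\le C_\alpha w\quad(\alpha\neq0).\tag{2.4}$$

**Example 2.3 (Utility functionals).** Let $U_0$ be a smooth utility on $(0,\infty)$ or $\mathbb R$, with risk tolerance $r=-U_0'/U_0''$. Suppose that $(r\partial_x)^jr'$ is bounded for every $j\ge0$. Fouque and Hu (2017) use a finite-order version of this condition. The function $\iota(p)=(U_0')^{-1}(e^{-p})$ satisfies $\iota'=r(\iota)$, so $\log\iota'$ has bounded derivatives of all positive orders.

Take $U=e^{-\rho t}U_0$ and $U_T=e^{-\rho T}U_0$, and let $k$ and its $y$-derivatives be bounded. Then $\chi=\iota(p-\rho T)-g$ and $G=k\,\iota(p-\rho t)-f$. Assumption 2.2 holds in each of the following cases.

1. $r(x)\ge c|x|$ and $f=g=0$. This covers any such clock and, for instance, any finite sum of power utilities.
2. $r\ge c>0$, the clock is deterministic, and the $y$-derivatives of $f$ and $g$ of positive order are bounded. The endowment may be unbounded. This covers sums of exponential utilities, as well as utilities with $r$ comparable to $1+x^+$.
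3. $r(x)\ge c(1+|x|)$, as for $r(x)=c\sqrt{1+x^2}$. The clocks of case 1 and the endowments of case 2 are then allowed together.

## 3. The dual equation

For $\nu\in\mathbb R^{d'}$, put $\vartheta=(\lambda,\nu)$ and

$$\mathcal A^\nu\varphi=\varphi_t+\tfrac12|\vartheta|^2(\varphi_{pp}-\varphi_p)+(a\vartheta)\cdot\nabla_y\varphi_p+(b-a\vartheta)\cdot\nabla_y\varphi+\tfrac12\operatorname{tr}(aa^\top\nabla_y^2\varphi).$$

We look for the optimal wealth in the form $\Xi(t,p,y)$, where

$$\mathcal A^\nu\Xi+G=0,\qquad\nu=-\frac{a_W^\top\nabla_y\Xi}{\Xi_p},\qquad\Xi(T,\cdot)=\chi .\tag{3.1}$$

**Definition 3.1.** A smooth solution of (3.1) on $[t_0,T]\times\mathbb R^{1+m}$ is *regular* if $\Xi_p/w$ is bounded below by a positive constant and $\partial^\alpha(\Xi-\Phi)/w$ is bounded for every $\alpha$, including $\alpha=0$.

For a regular solution, $\nu(t,p,y)$ and its spatial derivatives are bounded. The *trajectory* from $(t,p,y)$ consists of the solution of (2.1) with $Y_t=y$ and of the processes

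$$dP=\vartheta\cdot d\beta+\tfrac12|\vartheta|^2ds,\quad P_t=p,\qquad Z=e^{-P},\qquad X=\Xi(s,P,Y).\tag{3.2}$$

Functions of $(s,p,y)$ are evaluated along the trajectory without further mention. In particular, $w_s=w(P_s,Y_s)$.

The process $Z/Z_t$ is the density of a measure $\mathbb Q\in\mathcal M$. Under $\mathbb Q$, the process $\beta^{\mathbb Q}=\beta+\int\vartheta\,ds$ is a Brownian motion and $(s,P,Y)$ has generator $\mathcal A^\nu$. The formula for $\nu$ cancels the $dW$ term of $X$, so

$$dX=\pi\cdot(dB+\lambda\,ds)-G\,ds,\qquad X_T=\chi(P_T,Y_T),\qquad\pi=\Xi_p\lambda+a_B^\top\nabla_y\Xi .\tag{3.3}$$

**Remark 3.1.** The pair $(P,Y)$ is a strong Markov process. It is smooth in its starting point, with derivatives in every $L^q$ [Kunita (1990), Chapter 4], and $\exp\sup_s(|P_s|+|Y_s|)$ has all moments. These facts justify the differentiations below and show that the local martingales whose expectations we take are martingales. The bounds in Definition 3.1 serve only such qualitative purposes and never enter our estimates.

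## 4. The main result

**4.1. Smoothness of the value function.** Let $\mathcal D$ be the set of $(t,x,y)\in[0,T]\times\mathbb R\times\mathbb R^m$ such that $x$ lies in the range of $\Phi(t,\cdot,y)$. In Example 2.3 this range is the domain of $U_0$.

**Theorem 4.1.** *Let Assumptions 2.1 and 2.2 hold. Then:*

1. *The value function $u$ is finite and of class $C^\infty$ on $\mathcal D$, up to and including $t=T$. It satisfies $u_x>0$, $u_{xx}<0$ and the HJB equation (2.3).*

2. *The relation $u_x(t,\Xi(t,p,y),y)=e^{-p}$ defines a regular solution of (3.1) on $[0,T]$, and*
$$\Phi(t,p-K,y)\le\Xi\le\Phi(t,p+K,y),\qquad\Xi_p\ge w/K,\qquad|\partial^\alpha\Xi|\le K_\alpha w\quad(\alpha\ne0).\tag{4.1}$$
*The constants depend only on $T$, the dimensions, and the bounds in Assumption 2.1 and part 1 of Assumption 2.2.*

3. *The feedback rules*
$$\hat\pi=-\frac{\lambda u_x+a_B^\top\nabla_yu_x}{u_{xx}},\qquad\hat c=I(t,y,u_x)\tag{4.2}$$
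*are $C^\infty$ on $\mathcal D$. With these rules, (2.2) has a unique strong solution $\hat X$, which stays in $\mathcal D$. The resulting strategy is optimal. It is the only optimal strategy, apart from the values of $c$ on $\{k=0\}$.*

4. *The process $u_x(s,\hat X_s,Y_s)/u_x(t,x,y)$ is the density process of a measure in $\mathcal M$. Thus the dual optimizer is countably additive.*

**4.2. Dependence on parameters.** A parameter is a factor with zero drift and zero volatility, so the next statement is a special case of Theorem 4.1.

**Corollary 4.2.** *Suppose that the data depend on $\varepsilon\in\mathbb R^l$, and that Assumptions 2.1 and 2.2 hold when $\varepsilon$ is adjoined to $y$. Then $u$, $\hat\pi$ and $\hat c$ are $C^\infty$ in $(t,x,y,\varepsilon)$. In particular, they have Taylor expansions in $\varepsilon$ of every order, locally uniformly in $(t,x,y)$.*

For a slow factor, replace $(b,a)$ by $(\varepsilon^2b,\varepsilon a)$, with $\varepsilon$ smoothly truncated outside $[-1,1]$. Fouque, Sircar and Zariphopoulou (2017) derived expansions in $\varepsilon$ formally for general utilities, and Fouque, Hu and Sircar (2022) justified the first-order approximation of the value. Fouque and Hu (2017) noted that the convergence of the optimal policy was unknown. Under our assumptions, Corollary 4.2 gives this convergence and the expansions of all orders.

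Similarly, in cases 2 and 3 of Example 2.3, the value is smooth in the quantity held of any claim $g_1(Y_T)$ such that $g_1$ and its derivatives are bounded.

## 5. Two examples

**5.1. Analyticity can fail.** Let $T=d=d'=m=1$, $\lambda=b=k=f=g=0$ and $a=(1,1)$. Define $U_T$ by $U_T(y,0)=0$ and

$$\chi(p,y)=p+\big(e^{(\sin y)/4}-1\big)\sin p+\sum_{j\ge2}c_j\sin^jp,\qquad c_j=\pm4^{-j}.$$

Then $\frac12\le w\le\frac32$, all data are real analytic, and both assumptions hold.

**Proposition 5.1.** *The signs can be chosen so that $u(0,\cdot,0)$ is not analytic at $x=0$.*

*Proof.* We use the notation and formulas of Lemmas A.5 and A.7.

Since $U_T(y,c)\le c$ and $\mathbb P\in\mathcal M$, we have $u(t,x,y)\le x$, with equality at $x=0$. Hence $\Xi(t,0,y)=0$ for all $t$ and $y$. Along the trajectory from $(0,0,0)$ we therefore have $P=\nu=\pi=0$, and $\zeta_B=\zeta_W$ because $a_B=a_W$.

By (A.5), $\log R$ is a martingale with terminal value $(\sin Y_1)/4$. So $R$ does not depend on the $c_j$, and $\zeta_W=\frac14e^{s-1}\cos Y_s$. The Brownian motion $W-B$ is independent of $Y=W+B$. Conditionally on $Y$, the variable $J_1=\mathcal E(-\int\zeta_W\,dW)_1$ is thus lognormal and nondegenerate. In particular, it is unbounded.

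Differentiate in the direction of $p$. In Lemma A.7 we have $P^{(1)}=\Lambda=J$. By induction, formulas (A.6)–(A.9) show that $P^{(j)}$ and $\nu^{(j)}$ depend only on $c_2,\dots,c_j$. At order $j$, the coefficient $c_j$ enters the source terms only through the term $j!\,c_jJ_1^j$ of $\Gamma_j$. Therefore

$$\frac{\partial_p^j\Xi(0,0,0)}{j!}=c_j\,\mathbb E[J_1^{j+1}]+d_j,\qquad j\ge2,$$

where $d_j$ depends only on $c_2,\dots,c_{j-1}$.

Choose the signs successively so that $c_jd_j\ge0$. The $j$th Taylor coefficient then has modulus at least $4^{-j}\mathbb E[J_1^{j+1}]$. Its $j$th root tends to infinity, since $J_1$ is unbounded. So $\Xi(0,\cdot,0)$ is not analytic at $0$, and neither is its inverse $-\log u_x(0,\cdot,0)$. $\square$

**5.2. A binding borrowing limit.** For a utility on the half-line, Assumption 2.2 excludes unspanned endowments. The next example shows that some such restriction is needed.

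Let $T=2$, $\lambda=f=0$, $U=U_T=\log$ and $g(y)=(1+y^2)^{-1/2}$. Let $dY=a_W(s)\,dW$, where $a_W$ is smooth, zero on $[0,1]$ and positive on $(1,2]$. Let $k=k(s)$ be smooth and supported in $[0,1]$, with integral $1$. All our assumptions hold except the bounds on the $y$-derivatives of $\chi$.

**Proposition 5.2.** *Put $\gamma=g(Y_2)$ with $Y_0=0$. Then $u(0,\cdot,0)$ is not twice differentiable at $x_*=1/\mathbb E[1/\gamma]$.*

*Proof.* Take an admissible strategy with utility greater than $-\infty$, and let $\mu=x-\mathbb E\int kc\,ds$. Every $\mathbb Q\in\mathcal M$ that equals $\mathbb P$ on $\mathcal F_1$ satisfies $\mathbb E^{\mathbb Q}[X_2]\le\mu$. Large constant values of $\nu$ on $(1,2]$ make $\mathbb E^{\mathbb Q}[\gamma]$ arbitrarily small. Since $X_2+\gamma>0$, it follows that $\mu\ge0$.

The function $\log(\mu+g)$ is Lipschitz, so the measure with density proportional to $1/(\mu+\gamma)$ is in $\mathcal M$. It equals $\mathbb P$ on $\mathcal F_1$. The tangent inequality for the logarithm now gives $\mathbb E\log(X_2+\gamma)\le\mathbb E\log(\mu+\gamma)$, and Jensen's inequality gives $\mathbb E\int k\log c\,ds\le\log(x-\mu)$. Constant consumption with $\pi=0$ attains both bounds. Hence

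$$u(0,x,0)=\max_{0\le\mu<x}\big[\log(x-\mu)+\mathbb E\log(\mu+\gamma)\big].$$

The maximizer is $\mu(x)=0$ for $x\le x_*$. For $x>x_*$ it solves $1/(x-\mu)=\mathbb E[1/(\mu+\gamma)]$, so $\mu'(x_*+)=1/(1+x_*^2\,\mathbb E[\gamma^{-2}])>0$. Thus $u_x=1/(x-\mu(x))$ has a corner at $x_*$. $\square$

## Appendix: Proof of Theorem 4.1

Lemmas A.2–A.7 concern an arbitrary regular solution. A bound is *structural* if it depends only on $T$, the dimensions, and the bounds in Assumption 2.1 and part 1 of Assumption 2.2. The constants $c,C,K$ and those implicit in $O(\cdot)$ are structural. We write $\mathbb E_\tau$ for conditional expectation given $\mathcal F_\tau$.

We use a normalization. Given $(p_0,y_0)$, translate this point to the origin. Subtract $\chi(p_0,y_0)$, $G(s,p_0,y_0)$ and $\Phi(s,p_0,y_0)$ from $\chi$, $G$ and $\Xi$, respectively, and divide all three by $w(p_0,y_0)$. This preserves (3.1) and the structural bounds. We may therefore assume that the trajectory starts from $(t,0,0)$ and that

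$$\chi(0,0)=G(s,0,0)=\Phi(s,0,0)=0,\qquad w(0,0)=1 .$$

Then $|\chi|$, $|G|$, $w$ and $1/w$ are at most $Ce^{C(|p|+|y|)}$. A structural estimate for normalized problems holds, after rescaling, from every starting point. By the strong Markov property, it also holds conditionally at every stopping time.

For a process $\gamma$, let $\|\gamma\|^2_{\rm bmo}=\sup_\tau\|\mathbb E_\tau\int_\tau^T|\gamma|^2ds\|_\infty$. We call $\gamma$ *sliceable* if

$$\mathbb E_\tau\int_\tau^{(\tau+\delta)\wedge T}|\gamma|^2ds\le\omega(\delta)$$

for all stopping times $\tau$, where $\omega$ is a structural bounded function with $\omega(0+)=0$.

**Lemma A.1 (Standard tools).**

1. *If $\|\gamma\|_{\rm bmo}\le K$, then $\int|\gamma|^2ds$ is bounded in every $L^q$, and $\sup_s\mathcal E(\int\gamma\cdot d\beta)_s$ is bounded in $L^q$ for some $q>1$. This exponent and the bounds are controlled by $K$.*
2. *If $\gamma$ is sliceable, then $\exp\int|\gamma|^2ds$ and $\exp\sup_s|\int_t^s\gamma\cdot d\beta|$ have structural bounds in every $L^q$.*
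3. *Let $D$ be an Itô process on $[t_1,t_2]$ with $|D|\le K$ and volatility $\gamma$. Suppose that its drift is bounded in modulus by $K(|\gamma|^2+\phi)$, where $\phi\ge0$. Then*
$$\mathbb E_\tau\int_\tau^{t_2}|\gamma|^2ds\le C\,\mathbb E_\tau\Big[D_{t_2}^2+\int_\tau^{t_2}\phi\,ds\Big].$$

*Proof.* Part 1 consists of the energy inequalities and the reverse Hölder inequality [Kazamaki (1994), Section 2.1 and Theorem 3.1], combined with Doob's inequality.

For part 2, choose $\delta$ with $q\omega(\delta)\le\frac12$. The energy inequalities give $\mathbb E_\tau\exp(q\int_\tau^{(\tau+\delta)\wedge T}|\gamma|^2ds)\le2$, and we iterate over $\lceil T/\delta\rceil$ intervals. The second bound follows from the first by the Cauchy–Schwarz and Doob inequalities, applied to stochastic exponentials.

For part 3, the drift of $\cosh(4KD)-1$ is at least $4K^2|\gamma|^2-C\phi$, and $0\le\cosh(4KD)-1\le CD^2$. Localize and take conditional expectations. $\square$

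**Lemma A.2 (Bounds of order zero).** *We have $\Phi(t,p-K,y)\le\Xi(t,p,y)\le\Phi(t,p+K,y)$. Along every trajectory, $\|\nu\|_{\rm bmo}+\|\pi/w\|_{\rm bmo}\le C$.*

*Proof.* Let $\Psi(t,p,y)=\Phi(t,p+L(T-t),y)$ and $\bar\nu=-a_W^\top\nabla_y\Psi/\Psi_p$. By (2.4), $\bar\nu=O(1)$ uniformly in $L$, and

$$\mathcal A^{\bar\nu}\Psi+G=G(t,p,y)-G(t,p+L(T-t),y)-L\Psi_p+O(\Psi_p).$$

Since $G_p\ge0$, this is nonpositive for a large structural $L$.

Consider $E=\Psi(s,P,Y)-X$. Its $W$-volatility is $\Psi_p(\nu-\bar\nu)$. Its $\mathbb Q$-drift is

$$\mathcal A^\nu\Psi+G\le(\mathcal A^\nu-\mathcal A^{\bar\nu})\Psi\le C(1+|\nu|)\,\Psi_p|\nu-\bar\nu| .$$

As $\nu$ is bounded, a further change of measure with a bounded Girsanov kernel makes $E$ a supermartingale. Since $E_T=0$, we get $E_t\ge0$. This proves the upper bound with $K=LT$. The lower bound follows in the same way, with $-L$ in place of $L$.

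We can now define an Itô process $\xi$ by $X=\Phi(s,\xi,Y)$, and $|\xi-P|\le K$. Put $\theta=\pi/\Phi_p(s,\xi,Y)$, and note that $\Phi_p(s,\xi,Y)$ is comparable to $w_s$. Apply Itô's formula to $\Phi(s,\xi,Y)$ and compare with (3.3), using (2.4), $\Phi_t=-G$ and $|G(s,\xi,Y)-G(s,P,Y)|\le Cw_s$. We find that $\xi$ has volatility $(\theta,0)+O(1)$ and drift $O(1+|\theta|^2)$.

The bounded process $\xi-P$ therefore has volatility $(\theta,-\nu)+O(1)$ and drift $O(1+|\theta|^2+|\nu|^2)$. Part 3 of Lemma A.1 completes the proof. $\square$

**Lemma A.3 (Integrability of the weight).** *There is a structural $q>1$ such that $\mathbb E[\sup_s(Z_sw_s)^q]\le C$.*

*Proof.* Let $Z^0=e^{-P^0}=\mathcal E(-\int_t^\cdot\lambda\cdot dB)$. By (3.3), both $ZX+\int ZG\,ds$ and $Z^0X+\int Z^0G\,ds$ are martingales. Hence

$$\mathbb E\Big[(Z_T^0-Z_T)\chi(P_T,Y_T)+\int_t^T(Z^0-Z)G(s,P,Y)\,ds\Big]=0 .$$

The differences $Z^0-Z$ and $P-P^0$ have the same sign, and $G$ is nondecreasing in $p$. It follows that

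$$\mathbb E\big[(Z^0_T-Z_T)\big(\chi(P_T,Y_T)-\chi(P^0_T,Y_T)\big)\big]\le\mathbb E\Big[|Z^0_T-Z_T|\,|\chi(P^0_T,Y_T)|+\int_t^T|Z^0-Z|\,|G(s,P^0,Y)|\,ds\Big].$$

The right-hand side is at most $C$ by Hölder's inequality. Indeed, $\sup Z$ is bounded in some $L^q$ with $q>1$, while $\exp\sup(|P^0|+|Y|)$ is bounded in every $L^q$.

The integrand on the left is nonnegative, and it is at least $cZ_Tw_T$ on $\{|P_T-P^0_T|\ge1\}$. Off this event, $Z_Tw_T\le Ce^{C(|P_T^0|+|Y_T|)}$. Thus $\mathbb E[Z_Tw_T]\le C$. By the Markov property, $M_s:=\mathbb E_s[Z_Tw_T]\le CZ_sw_s$.

The process $\log(Zw)$ has volatility $O(1+|\nu|)$ and drift $O(1+|\nu|^2)$. Lemma A.2 and Jensen's inequality give $M_s\ge cZ_sw_s$. So $\log M-\log(Zw)$ is bounded. Apply part 3 of Lemma A.1 to this difference, with $\phi=1+|\nu|^2$. It shows that the volatility of $\log M$ has a structural bmo bound. Part 1 of that lemma then bounds $\sup M$ in some $L^q$ with $q>1$. $\square$

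We now introduce the delayed trajectory. Consider any sequence of normalized problems with common structural bounds, together with regular solutions, starting times $t$, and delays $\delta\to0$ with $t+\delta\le T$. The index of the sequence is suppressed. Primes refer to the trajectory from $(t+\delta,0,0)$, extended to $[t,t+\delta]$ by

$$P'=0,\quad Y'=0,\quad Z'=1,\quad X'=\Xi(t+\delta,0,0),\quad\lambda'=0,\quad\nu'=0,\quad\pi'=0 .$$

Since $G(s,0,0)=0$, the dynamics of $P'$ and $X'$ in (3.2) and (3.3) hold on all of $[t,T]$. Since $\Phi(s,0,0)=0$ and $\Phi_p$ is nonincreasing in $s$, we also have, on all of $[t,T]$,

$$\Phi(s,P'-K,Y')\le X'\le\Phi(s,P'+K,Y').\tag{A.1}$$

**Lemma A.4 (Stability under a delay).** *Along every such sequence,*

$$\sup_s|P_s-P'_s|+\sup_s|Y_s-Y'_s|+\int_t^T|\vartheta-\vartheta'|^2ds\longrightarrow0\quad\text{in probability.}\tag{A.2}$$

*Consequently, $\nu$ is sliceable.*

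*Proof.* Standard estimates for (2.1) give

$$\mathbb E\sup|Y-Y'|^2+\mathbb E\int_t^T|\lambda-\lambda'|^2ds\le C\delta .$$

By Lemma A.2, $\sup|P|$ and $\sup|P'|$ are bounded in $L^1$. Let $\tau$ be the first time at which $|P|+|P'|+|Y|+|Y'|\ge L$ or $|Y-Y'|\ge1$, with $\tau=\infty$ if there is none. Then $\mathbb P[\tau\le T]\le C(L^{-1}+\delta)$.

The process $\Pi=(X-X')(Z'-Z)$ starts at $0$ and has drift

$$(Z'\pi-Z\pi')\cdot(\lambda-\lambda')-(Z'-Z)\big(G(s,P,Y)-G(s,P',Y')\big).$$

The product $(Z'-Z)(G(s,P,Y)-G(s,P',Y))$ is nonnegative. Before $\tau$, the drift is therefore at most $C_L((|\pi|+|\pi'|)|\lambda-\lambda'|+|Y-Y'|)$. Lemma A.2 gives

$$\mathbb E[\Pi_{\tau\wedge T}]\le C_L\sqrt\delta .$$

We next bound $\Pi_\tau$ from below on $\{\tau\le T\}$. By (2.4), $\Phi(s,p,y)\ge\Phi(s,p',y')$ whenever $p-p'\ge C|y-y'|$. In view of Lemma A.2 and (A.1), this gives $\Pi_\tau\ge0$ if $|P_\tau-P'_\tau|\ge2K+C$. Otherwise $|X_\tau-X'_\tau|\le Cw_\tau$ and $|Z_\tau'-Z_\tau|\le CZ_\tau$. In both cases, $\Pi_\tau\ge-CZ_\tau w_\tau$.

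On $\{\tau>T\}$ we have $\Pi_T\ge\widetilde\Pi-C_L|Y_T-Y'_T|$, where

$$\widetilde\Pi=\big(\chi(P_T,Y_T)-\chi(P'_T,Y_T)\big)(Z'_T-Z_T)\ge0 .$$

Lemma A.3 and Hölder's inequality now yield

$$\mathbb E[\widetilde\Pi\,;\,\tau>T]\le C_L\sqrt\delta+C(L^{-1}+\delta)^{1-1/q}.$$

Let $\delta\to0$ and then $L\to\infty$. We obtain $\widetilde\Pi\to0$ in probability.

On the event $\{|P_T|+|P_T'|+|Y_T|\le L_1\}$ we have $\widetilde\Pi\ge c_{L_1}|P_T-P'_T|^2$. By tightness, $P_T-P'_T\to0$ in probability. Since $Z_T$ and $Z'_T$ are bounded in some $L^q$ with $q>1$, we get $Z_T-Z'_T\to0$ in $L^1$. Hence the continuous martingale $Z-Z'$ tends to $0$ uniformly in probability, and so does its quadratic variation $\int|Z\vartheta-Z'\vartheta'|^2ds$. The variables $\sup|P|$, $\sup|P'|$ and $\int|\vartheta'|^2ds$ are tight, so (A.2) follows.

On $[t,t+\delta]$ we have $\nu'=0$. By (A.2) and the uniform integrability supplied by part 1 of Lemma A.1, $\mathbb E\int_t^{t+\delta}|\nu|^2ds\to0$. The sequence was arbitrary, so this convergence is uniform over all problems with the given structural bounds and over all starting points. The strong Markov property gives sliceability. $\square$

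By part 2 of Lemma A.1, $\exp\sup|P|$ has structural bounds in every $L^q$. The same is then true of the suprema of $Z^{\pm1}$ and $w^{\pm1}$.

**Lemma A.5 (The risk tolerance).** *We have $cw\le\Xi_p\le Cw$. The volatility $\zeta=(\zeta_B,\zeta_W)$ of $\ell=\log R$, where $R=\Xi_p(s,P,Y)$, satisfies $\|\zeta\|_{\rm bmo}\le C$.*

*Proof.* Let $J$ be the derivative of $P$ with respect to its starting value. The corresponding derivative of $X$ is $RJ$. Differentiating (3.2) and (3.3) gives

$$dJ=J\,\nu_p\cdot(dW+\nu\,ds),\qquad d(RJ)=J\,\pi_p\cdot(dB+\lambda\,ds)-G_pJ\,ds,\tag{A.3}$$

with $J_t=1$. Taking the quotient, we find $\zeta=(\pi_p/R,-\nu_p)$ and

$$dR=R\,\zeta\cdot d\beta^{\mathbb Q}+(R|\zeta_W|^2-G_p)\,ds,\qquad d\frac1R=-\frac{\zeta}{R}\cdot d\beta^{\mathbb Q}+\Big(\frac{|\zeta_B|^2}R+\frac{G_p}{R^2}\Big)ds .\tag{A.4}$$

So $R+\int G_p\,ds$ and $1/R$ are $\mathbb Q$-submartingales. Since $R_T=w_T$,

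$$R_t\le\mathbb E\Big[Z_Tw_T+\int_t^TZG_p\,ds\Big]\le C,\qquad\frac1{R_t}\le\mathbb E\Big[\frac{Z_T}{w_T}\Big]\le C .$$

Undoing the normalization proves the first claim. From (A.4),

$$d\ell=\zeta\cdot d\beta+\big(\vartheta\cdot\zeta+\tfrac12|\zeta_W|^2-\tfrac12|\zeta_B|^2-G_pe^{-\ell}\big)\,ds .\tag{A.5}$$

The process $D=\ell-\log w$ is bounded. Its volatility is $\gamma=\zeta+O(1+|\nu|)$, and its drift is $O(|\gamma|^2+1+|\nu|^2)$. Part 3 of Lemma A.1 and Lemma A.2 give the second claim. $\square$

**Lemma A.6 (Sliceability of $\zeta$).** *The process $\zeta$ is sliceable.*

*Proof.* Take a sequence as in Lemma A.4, and write $\Delta$ for an unprimed quantity minus its primed counterpart. On $[t+\delta,T]$, (A.5) gives

$$d\Delta\ell=\Delta\zeta\cdot(d\beta+\varrho\,ds)+\big(\mu\,\Delta\ell+\Delta\vartheta\cdot\zeta'-e^{-\ell'}\Delta G_p\big)\,ds .$$

Here $\varrho=\vartheta+\frac12(-\zeta_B-\zeta'_B,\ \zeta_W+\zeta'_W)$, and $\mu\ge0$ is chosen so that $\mu\,\Delta\ell=-G_p(e^{-\ell}-e^{-\ell'})$. Change the measure to remove $\varrho$, and discount at the rate $\mu$. This gives

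$$\mathbb E|\Delta\ell_{t+\delta}|\le\mathbb E\Big[\mathcal E\Big(-\int_{t+\delta}^\cdot\varrho\cdot d\beta\Big)_T\,\Theta\Big],\qquad\Theta=|\Delta\log w_T|+\int_{t+\delta}^T\big(|\Delta\vartheta||\zeta'|+e^{-\ell'}|\Delta G_p|\big)\,ds .$$

The variable $\Theta$ is bounded in every $L^q$ and tends to $0$ in probability, by (A.2). Since $\|\varrho\|_{\rm bmo}\le C$, the density is bounded in some $L^q$ with $q>1$. Hence $\Delta\ell_{t+\delta}\to0$ in $L^1$.

The number $\ell'_{t+\delta}=\log\Xi_p(t+\delta,0,0)$ is deterministic and bounded. By (A.2), $\log w_{t+\delta}\to0$ in probability. With $D$ as in Lemma A.5, the bounded process $D-\ell'_{t+\delta}$ therefore tends to $0$ in $L^2$ at time $t+\delta$. Apply part 3 of Lemma A.1 to it on $[t,t+\delta]$:

$$\mathbb E\int_t^{t+\delta}|\zeta|^2ds\le C\,\mathbb E\big[(D_{t+\delta}-\ell'_{t+\delta})^2\big]+C\,\mathbb E\int_t^{t+\delta}(1+|\nu|^2)\,ds\longrightarrow0 .$$

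We conclude as in Lemma A.4. $\square$

**Lemma A.7 (Derivatives of all orders).** *For every $\alpha\ne0$ there is a structural $K_\alpha$ with $|\partial^\alpha\Xi|\le K_\alpha w$.*

*Proof.* We say that a process $\gamma$ belongs to $\mathcal S$, $\mathcal H$ or $\mathcal I$ if, respectively, $\sup|\gamma|$, $(\int|\gamma|^2ds)^{1/2}$ or $\int|\gamma|\,ds$ has structural bounds in every $L^q$. Then $\mathcal S\subset\mathcal H\subset\mathcal I$. Multiplication by an element of $\mathcal S$ preserves each class, and a product of two elements of $\mathcal H$ lies in $\mathcal I$. Stochastic integrals of elements of $\mathcal H$ and time integrals of elements of $\mathcal I$ lie in $\mathcal S$.

Put $\psi=(\lambda,\nu+\zeta_W)$ and $\Lambda=\mathcal E(-\int_t^\cdot\psi\cdot d\beta)$. By the preceding lemmas and (A.3),

$$w^{\pm1},\ R^{\pm1},\ J^{\pm1},\ \Lambda^{\pm1}\in\mathcal S,\qquad\nu,\ \zeta,\ \pi\in\mathcal H .$$

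Move the starting point through the origin along a unit vector $h\in\mathbb R^{1+m}$. A superscript $(j)$ denotes the $j$th derivative of a process along this line, taken at the origin. Assumption 2.1 gives $Y^{(j)},\lambda^{(j)}\in\mathcal S$ for all $j$. We prove by induction on $j\ge1$ that

$$P^{(j)},\ X^{(j)}\in\mathcal S,\qquad\nu^{(j)},\ \pi^{(j)}\in\mathcal H .$$

Differentiating (3.2) and (3.3) $j$ times, we get

$$\begin{aligned}dP^{(j)}&=\lambda^{(j)}\cdot dB+\nu^{(j)}\cdot(dW+\nu\,ds)+A_j\,ds,\\ dX^{(j)}&=\pi^{(j)}\cdot(dB+\lambda\,ds)+(H_j-G_pP^{(j)})\,ds,\qquad X^{(j)}_T=w_TP^{(j)}_T+\Gamma_j .\end{aligned}\tag{A.6}$$

The source terms are linear combinations of the following products.

- For $A_j$: $\lambda^{(i)}\cdot\lambda^{(j-i)}$ with $0\le i\le j$, and $\nu^{(i)}\cdot\nu^{(j-i)}$ with $0<i<j$.
- For $H_j$: $\pi^{(i)}\cdot\lambda^{(j-i)}$ with $0\le i<j$, and derivatives $\partial^\alpha G$, $\alpha\ne0$, multiplied by derivatives of $Y$ and by factors $P^{(i)}$ with $0<i<j$.
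- For $\Gamma_j$: products of the last type, at time $T$, with $\chi$ in place of $G$.

By the induction hypothesis, which is empty for $j=1$, we have $A_j,H_j\in\mathcal I$, and $\Gamma_j$ is bounded in every $L^q$.

Let $N=X^{(j)}-RP^{(j)}$. By (A.4) and (A.6), its volatility $n=(n_B,n_W)$ is

$$n_B=\pi^{(j)}-RP^{(j)}\zeta_B-R\lambda^{(j)},\qquad n_W=-RP^{(j)}\zeta_W-R\nu^{(j)} .\tag{A.7}$$

In its drift the terms containing $G_p$ cancel, and we are left with

$$dN=n\cdot d\beta+(\psi\cdot n+S_j)\,ds,\qquad N_T=\Gamma_j,\qquad S_j=H_j-RA_j+R(\lambda-\zeta_B)\cdot\lambda^{(j)}\in\mathcal I .$$

Thus $\Lambda N-\int\Lambda S_j\,ds$ is a martingale with volatility $\Lambda(n-N\psi)$, and

$$\Lambda_sN_s=\mathbb E_s\Big[\Lambda_T\Gamma_j-\int_s^T\Lambda S_j\,ds'\Big].\tag{A.8}$$

The Doob and Burkholder–Davis–Gundy inequalities give $N\in\mathcal S$ and $n\in\mathcal H$.

By (A.7), $\nu^{(j)}=-P^{(j)}\zeta_W-n_W/R$. Insert this into (A.6), and use (A.3) with $\nu_p=-\zeta_W$:

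$$d\Big(\frac{P^{(j)}}J\Big)=\frac1J\Big(\lambda^{(j)}\cdot dB-\frac{n_W}R\cdot\big(dW+(\nu+\zeta_W)\,ds\big)+A_j\,ds\Big).\tag{A.9}$$

Since $|P_t^{(j)}|\le1$, we obtain $P^{(j)}\in\mathcal S$. Then $X^{(j)}=N+RP^{(j)}\in\mathcal S$, and (A.7) gives $\nu^{(j)},\pi^{(j)}\in\mathcal H$. This completes the induction.

The initial value $X_t^{(j)}$ is the $j$th derivative of $\Xi(t,\cdot)$ at the origin in the direction $h$. Polarization bounds all partial derivatives of order $j$ at the origin, and undoing the normalization proves the lemma. $\square$

**Lemma A.8 (Existence).** *Equation (3.1) has a regular solution on $[0,T]$, and it satisfies (4.1).*

*Proof.* Fix $\varepsilon\in(0,1]$. Extend $b,a,\lambda,G$ as constants in time outside $[0,T]$, and mollify them in time at scale $\varepsilon$. Enlarge $B$ by $1+m$ coordinates, replacing $\lambda$ by $(\lambda,\varepsilon,0)$ and $a_B$ by $(a_B,0,\varepsilon\,\mathrm{Id})$. The structural bounds of the new problems are uniform in $\varepsilon$. The diffusion matrix of $(P,Y)$ is now at least $\varepsilon^2\,\mathrm{Id}$, whatever the value of $\nu$.

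Write $\Xi=\Phi+w\eta$, and let $\nabla$ denote the gradient in $(p,y)$. Since $\Phi_t+G=0$, equation (3.1) becomes

$$\eta_t+\operatorname{tr}\big(A(t,p,y,\eta,\nabla\eta)\nabla^2\eta\big)+F(t,p,y,\eta,\nabla\eta)=0,\qquad\eta(T,\cdot)=0,\tag{A.10}$$

with $A\ge\frac12\varepsilon^2\,\mathrm{Id}$. The functions $A$ and $F$ are bounded, together with their derivatives of all orders, on every set where $(\eta,\nabla\eta)$ is bounded and

$$\Xi_p/w=\Phi_p/w+\eta_p+\eta\,\partial_p\log w$$

is bounded below by a positive constant.

Suppose that a regular solution is known on $[t_0,T]$; initially $t_0=T$. By Lemmas A.2, A.5 and A.7, all spatial derivatives of $\eta(t_0,\cdot)$ have structural bounds, and $\Xi_p/w\ge c$.

Freeze the arguments $(\eta,\nabla\eta)$ of $A$ and $F$, and solve the resulting linear Cauchy problem backward from $t_0$. This defines a map on functions in the parabolic Hölder space $C^{5/4,5/2}([t_0-\delta,t_0]\times\mathbb R^{1+m})$ with the given value at $t_0$. If $\eta$ vanishes at $t_0$, the $C^{1/4,1/2}$ norm of $(\eta,\nabla\eta)$ is at most $C\sqrt\delta\,\|\eta\|_{C^{5/4,5/2}}$. By the Schauder estimates [Ladyženskaja, Solonnikov and Ural'ceva (1968), Theorem IV.5.1], the map is therefore a contraction of a suitable ball, on which $\Xi_p/w\ge c/2$. The required $\delta>0$ does not depend on $t_0$.

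Repeated use of the Schauder estimates shows that the fixed point has bounded derivatives of all orders. It joins smoothly to the known solution, because (A.10) determines the time derivatives. So the regular solution extends to $[t_0-\delta,T]$, where the structural bounds apply again. After finitely many steps it is defined on $[0,T]$.

The solutions $\eta^\varepsilon$ and their spatial derivatives are bounded uniformly in $\varepsilon$. By (A.10), so are the first time derivatives of these functions. Along a subsequence $\varepsilon\to0$, they converge locally uniformly with all spatial derivatives. The limit gives a solution of the original equation (3.1) that satisfies (4.1). Differentiating the equation shows that it is smooth in $t$ as well. $\square$

**Lemma A.9 (Verification).** *The solution of Lemma A.8 has all the properties stated in Theorem 4.1.*

*Proof.* We no longer normalize. Set

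$$\mathcal V(t,p,y)=kV(t,y,e^{-p})+e^{-p}f,\qquad\mathcal V_T(p,y)=V_T(y,e^{-p})+e^{-p}g .$$

Then $\partial_p\mathcal V=e^{-p}G$ and $\partial_p\mathcal V_T=e^{-p}\chi$. Together with Assumption 2.2, this shows that $\mathcal V$, $\mathcal V_T$ and their spatial derivatives grow at most exponentially. Along the trajectory from $(t,p,y)$, define

$$v(t,p,y)=\mathbb E\Big[\int_t^T\mathcal V(s,P,Y)\,ds+\mathcal V_T(P_T,Y_T)\Big].$$

By Remark 3.1, $v$ is smooth in $(p,y)$. It satisfies the backward Kolmogorov equation of $(P,Y)$, and so it is smooth in $t$.

Let $(\tilde\pi,\tilde c)$ be admissible, with wealth $\tilde X$ starting from $x$. Fenchel's inequality gives

$$kU(s,Y,\tilde c)\le\mathcal V+Z(k\tilde c-f),\qquad U_T(Y_T,\tilde X_T+g)\le\mathcal V_T+Z_T\tilde X_T .$$

The right-hand sides are integrable, and the gains process is a $\mathbb Q$-supermartingale. Therefore

$$u(t,x,y)\le v(t,p,y)+xe^{-p}\qquad\text{for all }p.\tag{A.11}$$

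Now let $x=\Xi(t,p,y)$, take $\pi$ from (3.3), and let $c=I(s,Y,Z)$. Since $kc-f=G$, the wealth of this strategy is $X=\Xi(s,P,Y)$. We have $|\pi|\le Cw$ and $k|c|\le|G|+|f|$. So the strategy is admissible, and its gains process is a martingale under every measure in $\mathcal M$. Both Fenchel inequalities are equalities for it. Hence it is optimal, and equality holds in (A.11).

Any other optimal strategy must also give equality throughout. It then has the same $kc$ and the same terminal wealth, and its gains process is a $\mathbb Q$-martingale. It therefore has the same portfolio.

By (4.1), the map $(t,p,y)\mapsto(t,\Xi(t,p,y),y)$ is a diffeomorphism onto $\mathcal D$. The equality case of (A.11) thus shows that $u\in C^\infty(\mathcal D)$. For fixed $p$, the inequality (A.11) is an equality at $x=\Xi(t,p,y)$, so $u_x=e^{-p}$ there. Differentiating this identity gives

$$\Xi_p=-\frac{u_x}{u_{xx}},\qquad\nabla_y\Xi=-\frac{\nabla_yu_x}{u_{xx}} .$$

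Hence $u_{xx}<0$, and the strategy $(\pi,c)$ is given by (4.2). The closed-loop equation has locally Lipschitz coefficients on $\mathcal D$ and has the solution $X$, which stays in $\mathcal D$. This solution is therefore unique. Part 4 holds because $u_x(s,X_s,Y_s)=Z_s$.

Finally, the Markov property shows that $u(s,X_s,Y_s)+\int_t^skU(s',Y,c)\,ds'$ is a martingale. Its drift is continuous, so it vanishes at the starting point. After substitution of (4.2), that drift is the left-hand side of (2.3). $\square$
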